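\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\title{Path covers of sparse random graphs by least squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon and Krivelevich proved that, for large constant $c$, the least number of vertex-disjoint paths covering $G(n,c/n)$ is $(1\pm\varepsilon)\frac12ce^{-c}n$ with high probability. We give a short, self-contained proof that involves no Hamiltonicity argument. We weight the edges so that the weighted degrees are as close to $2$ as possible in the least-squares sense. One union bound shows that the trivial obstructions account for almost all of the shortfall, and rounding the weights gives the paths.
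\end{abstract}

\section{Introduction}

Let $\mu(G)$ be the least number of vertex-disjoint paths that cover the vertices of a graph $G$, where a single vertex counts as a path. If $G$ is not Hamiltonian and has at least three vertices, this is also the least number of edges whose addition makes $G$ Hamiltonian.\footnote{In \cite{AK} one sets $\mu(G)=0$ when $G$ is Hamiltonian. This makes no difference here, since $G(n,c/n)$ has isolated vertices with high probability.} Let $n_i$ be the number of vertices of degree $i$. In a path cover, each isolated vertex is a path by itself and each vertex of degree one is an end of a path. Hence
\begin{equation}\label{eq:lower}
\mu(G)\ge n_0+\tfrac12n_1 .
\end{equation}
Alon and Krivelevich showed that this bound is essentially tight for sparse random graphs. Throughout, $c$ is a constant, and \emph{whp} means with probability tending to $1$ as $n\to\infty$.

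\begin{theorem}[Alon and Krivelevich \cite{AK}]\label{thm:AK}
For every $\varepsilon>0$ there is $c_0$ such that, if $c\ge c_0$ and $G\sim G(n,c/n)$, then whp
\[
(1-\varepsilon)\tfrac12ce^{-c}n\le\mu(G)\le(1+\varepsilon)\tfrac12ce^{-c}n .
\]
\end{theorem}

\paragraph{Previous proofs.}
We know of two proofs in the literature. Both construct a Hamilton cycle through a prescribed matching in an auxiliary graph.

The proof in \cite{AK} removes several families of exceptional vertices from the $2$-core and bounds their sizes, in one case by a martingale inequality. It then finds a sparse expander in what remains, and applies a version of P\'osa rotations and boosters that respects the matching.

Alon and Anastos \cite{AA} proved the sharpest known result. It implies that, for $c\ge20$, whp $\mu(G)=(1+o(1))f(c)n$, where
\begin{equation}\label{eq:AA}
f(c)=\tfrac12ce^{-c}+e^{-c}+\bigl(\tfrac1{12}+O(1/c)\bigr)c^6e^{-3c}.
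\end{equation}
They also treat growing $c$, the random graph process and pancyclicity. Their proof uses the structure of the strong $4$-core and a Hamiltonicity theorem for it due to Anastos \cite{An}.

\paragraph{What is new.}
Our contribution is a simpler proof of Theorem~\ref{thm:AK}, in the following stronger form.

\begin{theorem}\label{thm:main}
If $c\ge150$ and $G\sim G(n,c/n)$, then whp
\[
n_0+\tfrac12n_1\le\mu(G)\le n_0+\tfrac12n_1+e^{16}c^6e^{-3c}n .
\]
\end{theorem}

This does not improve on \eqref{eq:AA}, which shows that our error term has the correct order. The proof consists of two deterministic lemmas and one first-moment calculation. It uses no cores, expanders, rotations, sprinkling or martingales, and no matching or factor theorem. The only probabilistic tools are the inequalities of Markov and Chebyshev.

The key step is Lemma~\ref{lem:squares}. There a single least-squares problem produces both a fractional version of the path cover and a rigid description of the set where it fails. This replaces the construction of exceptional sets and cores in the earlier proofs.

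Several of the ingredients are familiar. Subgraphs of maximum degree two with few components, obtained from the Tutte--Berge formula and the scarcity of short cycles, were used by Bohman and Frieze \cite{BF} and by Gao, Kami\'nski, MacRury and Pra{\l}at \cite{GKMP}. Gamarnik \cite{Ga} studied $b$-matchings of sparse random graphs through their linear relaxation. Minimising a convex function of vertex loads is the idea behind Hajek's balanced loads \cite{Ha}. Lemma~\ref{lem:round} is the standard extreme-point argument for fractional matchings, which goes back to Balinski \cite{Ba}. We use no result of these papers.

\section{Two deterministic lemmas}

Let $G=(V,E)$ be any graph on $n$ vertices. For edge weights $x\in[0,1]^E$, the \emph{load} of a vertex $v$ is $x(v)=\sum_{e\ni v}x_e$, and the \emph{total weight} is $\|x\|=\sum_ex_e=\frac12\sum_vx(v)$. We call $x$ a \emph{fractional $2$-matching} if every load is at most $2$.

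\begin{definition}
A \emph{bottleneck} is a pair $(S,T)$ of disjoint, possibly empty, vertex sets with $|T|\le|S|$ such that
\begin{itemize}
\item[(a)] every vertex of $S$ has at most one neighbour outside $T$;
\item[(b)] every vertex of $S$ has a neighbour in $T$, and every vertex of $T$ has at least three neighbours in $S$.
\end{itemize}
\end{definition}

The example to keep in mind is three vertices of degree two, forming $S$, with a common neighbour, forming $T$. This configuration is responsible for the third term of \eqref{eq:AA}; see \cite{AA}.

\begin{lemma}\label{lem:squares}
Every graph has a bottleneck $(S,T)$ and a fractional $2$-matching $y$ such that
\[
\|y\|\ge n-n_0-\tfrac12n_1-2|S| .
\]
\end{lemma}

\begin{proof}
Choose $x\in[0,1]^E$ to minimise $\sum_v(x(v)-2)^2$. The partial derivative with respect to $x_{uv}$ is $2(x(u)+x(v)-4)$. So for every edge $uv$,
\[
x_{uv}=1\ \text{ if } x(u)+x(v)<4,\qquad x_{uv}=0\ \text{ if } x(u)+x(v)>4 .
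\]
Call $v$ \emph{light} if $x(v)<2$. Let $T=\{v:x(v)>2\}$, and let $S$ be the set of light vertices that have a neighbour in $T$. Then
\begin{itemize}
\item[(i)] every edge from a light vertex to a vertex outside $T$ has weight $1$;
\item[(ii)] every edge of positive weight at a vertex of $T$ has its other end in $S$.
\end{itemize}
Property (a) follows from (i). Property (b) follows from the definition of $S$ and from (ii), since a load greater than $2$ requires at least three edges of positive weight. Also by (ii),
\[
2|T|\le\sum_{v\in T}x(v)\le\sum_{v\in S}x(v)\le2|S| .
\]
Thus $(S,T)$ is a bottleneck.

A light vertex $v\notin S$ has no neighbour in $T$, so $x(v)=\deg(v)$ by (i). Hence $x(v)\ge\min\{2,\deg(v)\}$ for every $v\notin S$, and
\[
\sum_{v\notin S}x(v)\ge 2n-2n_0-n_1-2|S| .
\]
Obtain $y$ from $x$ by giving weight $0$ to every edge that meets $S$. By (ii) the vertices of $T$ now have load $0$, so $y$ is a fractional $2$-matching. The sum of the loads outside $S$ has dropped by at most $\sum_{v\in S}x(v)\le2|S|$. Therefore $2\|y\|\ge2n-2n_0-n_1-4|S|$.
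\end{proof}

Let $\kappa=\kappa(G)$ be the largest number of vertex-disjoint cycles in $G$.

\begin{lemma}\label{lem:round}
Every fractional $2$-matching $y$ satisfies $\mu(G)\le n-\|y\|+\frac32\kappa$.
\end{lemma}

\begin{proof}
The fractional $2$-matchings form a polytope, on which the total weight is maximised at an extreme point. So we may assume that $y$ is an extreme point. Let $H$ be the set of edges $e$ with $0<y_e<1$, and let $W$ be the set of vertices that meet $H$ and have load exactly $2$.

We have $|H|\le|W|$. Otherwise some nonzero real vector $z$ supported on $H$ would satisfy $\sum_{e\ni v}z_e=0$ for all $v\in W$, and both $y+\delta z$ and $y-\delta z$ would lie in the polytope for small $\delta>0$. On the other hand, each vertex of $W$ meets at least two edges of $H$, because its load is an integer. Thus
\[
2|W|\le\sum_{v\in W}\deg_H(v)\le2|H|\le2|W| .
\]
Equality holds throughout, so $H$ is a union of vertex-disjoint cycles with vertex set $W$.

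The two fractional weights at a vertex of $W$ have an integer sum, which must be $1$. So a cycle of $H$ of length $\ell$ has total weight $\ell/2$, and each of its vertices meets exactly one edge of weight $1$. Take all edges of weight $1$, together with a matching of size $\lfloor\ell/2\rfloor$ from each such cycle. This gives a subgraph of maximum degree at most $2$ with at least $\|y\|-\kappa/2$ edges. Delete one edge from each of its at most $\kappa$ cycles. What remains is a path cover with at least $\|y\|-\frac32\kappa$ edges, and a path cover with $k$ edges has $n-k$ paths.
\end{proof}

Together, the two lemmas show that every graph has a bottleneck $(S,T)$ with
\begin{equation}\label{eq:det}
\mu(G)\le n_0+\tfrac12n_1+2|S|+\tfrac32\kappa .
\end{equation}

\section{The random graph}

\begin{lemma}\label{lem:small}
Let $c\ge150$ and $\sigma_0=e^{15}c^6e^{-3c}$. Whp every bottleneck $(S,T)$ in $G(n,c/n)$ has $|S|<\sigma_0n$.
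\end{lemma}

\begin{proof}
Let $p=c/n$. Fix integers $0\le t\le s$ with $s+t\le n$ and $\sigma:=s/n\ge\sigma_0$. Let $Z$ be the number of bottlenecks with $|S|=s$ and $|T|=t$. We show that $\EE Z\le e^{-s}$. This suffices, because summing over $s$ and $t$ then gives at most $n^2e^{-\sigma_0n}=o(1)$.

Since $\binom nk\sigma^k\le(1+\sigma)^n\le e^s$ for every $k$, there are at most $e^{2s}\sigma^{-s-t}$ choices of $(S,T)$. Fix one. The number of vertex pairs that meet $S$ and avoid $T$ is
\[
N=\binom s2+s(n-s-t)=s\Bigl(n-t-\frac{s+1}2\Bigr)\le sn .
\]
Let $X\sim\mathrm{Bin}(N,p)$ count the edges among these pairs. Property (a) implies $X\le s$, so Markov's inequality gives
\begin{equation}\label{eq:a}
\PP(\text{a})\le c^s\,\EE\bigl[c^{-X}\bigr]=c^s\Bigl(1-p+\frac1n\Bigr)^N\le(ec)^se^{-pN}.
\end{equation}

\emph{Case 1: $\sigma\ge c^{-2}$.} We have $t+s/2\le\frac34(s+t)\le\frac34n$, so $N\ge sn/5$ for $n\ge10$. By \eqref{eq:a},
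\[
\EE Z\le\bigl(e^2\sigma^{-2}\cdot ec\cdot e^{-c/5}\bigr)^s\le\bigl(e^3c^5e^{-c/5}\bigr)^s\le e^{-s},
\]
since $4+5\ln c\le c/5$ for $c\ge150$.

\emph{Case 2: $\sigma<c^{-2}$.} Now we use $N\ge s(n-2s)$, which gives $pN\ge cs(1-2\sigma)\ge(c-1)s$. Property (b) depends only on the pairs between $S$ and $T$, so it is independent of (a). Its first half has probability at most $(tp)^s\le(c\sigma)^s$, and its second half has probability at most $(sp)^{3t}=(c\sigma)^{3t}$. So $\PP(\text{b})\le(c\sigma)^m$, where $m=\max\{s,3t\}$. As $t\le m/3$ and $c\sigma^{2/3}<1$,
\[
\sigma^{-t}\,\PP(\text{b})\le(c\sigma^{2/3})^m\le(c\sigma^{2/3})^s .
\]
Combining this with \eqref{eq:a}, and using $\sigma\ge\sigma_0$ in the last step, we get
\[
\EE Z\le\bigl(e^2\sigma^{-1}\cdot c\sigma^{2/3}\cdot ec\cdot e^{1-c}\bigr)^s
=\bigl(e^4c^2e^{-c}\sigma^{-1/3}\bigr)^s\le e^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
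The lower bound is \eqref{eq:lower}. The expected number of cycles of length $k$ is at most $c^k$, and a family of disjoint cycles has at most $n/L$ members longer than $L$. So $\EE\kappa\le n/L+\sum_{k=3}^Lc^k$ for every fixed $L$, and hence $\EE\kappa=o(n)$. By Markov's inequality, whp $\kappa\le\sigma_0n/3$. Now \eqref{eq:det} and Lemma~\ref{lem:small} show that whp
\[
\mu(G)-n_0-\tfrac12n_1\le\tfrac52\sigma_0n\le e^{16}c^6e^{-3c}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AK}]
For $i\in\{0,1\}$, the probability that a given vertex has degree $i$ tends to $c^ie^{-c}$. The probability that two given vertices both have degree $i$ tends to $(c^ie^{-c})^2$, since their degrees are independent apart from one possible edge. By Chebyshev's inequality, $n_i/n\to c^ie^{-c}$ in probability. Theorem~\ref{thm:main} therefore gives, whp,
\[
1+\frac2c-o(1)\le\frac{\mu(G)}{\frac12ce^{-c}n}\le1+\frac2c+2e^{16}c^5e^{-2c}+o(1).
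\]
It remains to choose $c_0\ge150$ so that $2/c+2e^{16}c^5e^{-2c}<\varepsilon$ for all $c\ge c_0$.
\end{proof}

\begin{remark}
The following observation is not needed above. Let $\nu_2(G)$ be the largest number of edges in a subgraph of maximum degree at most $2$. Deleting one edge from each cycle shows that $n-\nu_2\le\mu\le n-\nu_2+\kappa$. By a rigorous version of the cavity method, Salez \cite[Theorem~1]{Sa} proved that, for every $c>0$ and $G\sim G(n,c/n)$, the ratio $\nu_2(G)/n$ converges in probability to
\[
m(c)=\min_{0\le z\le1}\Bigl\{2-\varphi_3(z)-\varphi_3(\varphi_2(z))+\frac c2\,\varphi_2(z)\,\varphi_2(\varphi_2(z))\Bigr\},
\]
where $\varphi_b(z)=e^{-cz}\sum_{k=0}^{b-1}(cz)^k/k!$. Since $\EE\kappa=o(n)$, it follows that $\mu(G)/n\to1-m(c)$ in probability for every $c>0$. In particular, for $c\ge20$ the function in \eqref{eq:AA} is $f(c)=1-m(c)$. Unlike the proof of Theorem~\ref{thm:main}, this deduction rests on a substantial outside result.
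\end{remark}

\end{document}
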